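\documentclass[aip,apl,reprint]{revtex4-1}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Optimal finite key efficiency of decoy state quantum key distribution with a recycled test schedule}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine how fast the key extraction efficiency of decoy state BB84 can approach 100\% as the number $N$ of pulses in a session grows. With independently chosen bases the shortfall is at least of order $N^{-1/4}$. We reduce it to order $N^{-1/3}(\ln N)^{2/3}$, with composable security against coherent attacks, by sharing a secret schedule of test pulses and recovering most of that secret after each session. The secret bits spent on the schedule are charged to the key. A matching converse shows that, under the standard key accounting, no choice of bases and intensities does better, even if the receiver has a quantum memory.
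\end{abstract}

\maketitle

Quantum key distribution (QKD) lets two distant parties, Alice and Bob, grow a key that is secret from an eavesdropper, Eve, of unlimited computing power. Most fast systems run the BB84 protocol\cite{bb84} with attenuated laser pulses, and use decoy intensities\cite{hwang03,wang05,lo05} to bound the contribution of single photons. Composable security proofs for sessions of finite length are well established.\cite{lim14,tl17}

In the laboratory, Dixon \textit{et al.}\cite{dixon10} sustained 1~Mbit/s over 50~km of fiber for 36 hours. Their sessions of $1.2\times10^{12}$ pulses kept 96\% of the rate of an infinitely long session. Later systems gained from biased basis choices\cite{lca05,lucamarini13} and from faster detectors and processing, reaching 10~Mbit/s\cite{yuan18} and then 115.8~Mbit/s over 10~km.\cite{li23}

The finite key analysis has also become much sharper.\cite{kamin25,mannalath26} One cost survives any sharpening, however. If each party picks the test basis independently with probability $p$, about $2pN$ of the $N$ pulses are discarded, yet only $p^2N$ are tested. For single photons Hayashi\cite{hayashi22} found that the best compromise loses of order $N^{3/4}$ bits, and he left the decoy state case open.

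Sifting can be avoided with pre-shared bases.\cite{hkh98} These can be recovered by privacy amplification, as shown for qubits by Wen, Deng and Long\cite{wen07} and for device-independent QKD by Tan \textit{et al.}\cite{tan22} Laser pulses raise two further difficulties. Multiphoton pulses reveal the shared bases to Eve, which led Kon \textit{et al.}\cite{kon24} to use a pseudorandom generator. Decoy pulses also cost key, however well the bases agree.

Here we overcome the $N^{3/4}$ law for laser pulses without any computational assumption, and we find the optimal order that replaces it. Test intensities are placed at Chebyshev points and weighted so that few tests contain more than one photon. A shared test then costs a bounded number of secret bits on average. Interpolation of decoy data is due to Hayashi\cite{hayashi07} and Chau,\cite{chau18} and Chebyshev polynomials are a known tool for Poisson mixtures.\cite{wu19} The exponent $2/3$ is familiar from learning problems in which information must be bought with suboptimal actions.\cite{cls06}

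Alice emits phase-randomized pulses. A pulse of intensity $\nu$ holds $n$ photons with probability $P_\nu(n)=e^{-\nu}\nu^n/n!$, all carrying the same uniformly random bit in the basis $Z$ or $X$. Bob's measurement on each pulse returns a bit or no click. We assume only that its no-click operator is the same in both bases, so loss and dark counts are attributed to Eve. The classical channel is authenticated. Let $\rho_{K\mathcal E}$ be the subnormalized state of Alice's key and Eve on acceptance, and $\tau_K$ the uniform state. The key is $\epsilon$-secret if $\frac12\|\rho_{K\mathcal E}-\tau_K\otimes\rho_{\mathcal E}\|_1\le\epsilon$ for every attack. It is $\epsilon$-secure if this distance and the probability of accepting unequal keys sum to at most $\epsilon$.

Key lengths are quoted for the usual honest link, on which pulses behave independently and errors do not depend on the bit value. An $n$-photon pulse clicks with probability $Y_n$. The result is wrong with probability $e_n$ if the bases agree, and is random otherwise. Here
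\begin{align*}
Y_n&=1-(1-Y_0)(1-\eta)^n,\\
e_nY_n&=Y_0/2+e_d(Y_n-Y_0),
\end{align*}
with $0<\eta,Y_0<1$ and $0<e_d<1/2$. Write $Q_\nu$ and $E_\nu Q_\nu$ for the Poisson averages of $Y_n$ and $e_nY_n$, and $h$ for the binary entropy, with $\log$ in base two. The rate with infinitely many pulses and decoys, and ideal reconciliation, is\cite{lo05}
\begin{equation}
\begin{gathered}
R=\max_\nu r(\nu),\qquad r(\nu)=H_\nu-Q_\nu h(E_\nu),\\
H_\nu=e^{-\nu}\{Y_0+\nu Y_1[1-h(e_1)]\}.
\end{gathered}
\end{equation}
Let $\mu$ be a maximizer. The loss, detector figures and error rate of Ref.~\onlinecite{dixon10} give $\mu\approx0.5$ and $R\approx1.9\times10^{-3}$. The \emph{net key} is the output length minus the secret bits consumed. The \emph{loss} is $NR$ minus the net key, so the efficiency is $1-\mathrm{loss}/NR$.

For the converse we call a protocol \emph{scheduled} if it has the following form. Before transmission a schedule is drawn from any distribution, at no cost. It fixes the intensity and both bases of every pulse, and a set of key rounds in which the bases agree. The raw key consists of Alice's bits in the key rounds that click. Acceptance may depend on all data of both parties, again at no cost. Bob reconstructs the raw key from his own data, Alice's data in the other rounds, and a $\lambda$-bit message sent under a one-time pad. The $\ell$-bit output is a function of the raw key, schedule, clicks and public randomness. It must remain secret when Eve is afterwards given the schedule. The lengths are fixed and the net key is $\ell-\lambda$, as it is in analyses that subtract a public syndrome from an entropy bound. This class allows any number of decoys, pre-shared bases, and a receiver that stores each pulse until it learns the basis.

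\textbf{Theorem.} \textit{Fix a link with $R>0$. There are constants $c,C>0$ such that the following hold for all large $N$ and all $e^{-\sqrt N}\le\epsilon\le10^{-5}$, with $L=\ln(1/\epsilon)$.}

\textit{(a) The protocol below is $\epsilon$-secure, aborts on the honest link with probability at most $\epsilon$, and has}
\begin{equation}
\mathrm{loss}\le C\,(N\ln N)^{2/3}L^{1/3}.
\label{eq:main}
\end{equation}
\textit{With a fixed number $k+1\ge2$ of test intensities its loss is $O(N(L/N)^{k/(3k+2)})$.}

\textit{(b) Every $\epsilon$-secret scheduled protocol that accepts and reconciles correctly on the honest link with probability at least $1/2$ has loss at least $c\,(N\ln N)^{2/3}L^{1/3}$.}

\textit{(c) If in addition its rounds are drawn independently and identically, with Bob's basis independent of Alice's, the loss is at least $c\,N^{3/4}L^{1/4}$.}

Parts (a) and (b) are the main result. Part (c) carries Hayashi's exponent over to our setting for comparison, and shows that no tighter analysis of independent bases could match Eq.~(\ref{eq:main}). Five intensity levels, the signal and $k=3$, already give the smaller order $N^{8/11}$. Constants below depend only on the link, and on $k$ when it is fixed.

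We begin with the tests. Given $k\ge1$ and $\Lambda>0$, their intensities are $\nu_j=\Lambda\sin^2(j\pi/2k)$ for $0\le j\le k$. They carry weights $a_j=2(-1)^{j+1}/\nu_j$ for $1\le j<k$, $a_k=(-1)^{k+1}/\nu_k$, and $a_0=1-\sum_{j\ge1}a_j$. These weights isolate the single-photon term: with $A(n)=\sum_ja_jP_{\nu_j}(n)$,
\begin{equation}
\sum_n\bigl|A(n)-\mathbf 1_{n=1}\bigr|\le\beta:=\frac{8(\Lambda/2)^k}{k!}.
\label{eq:bias}
\end{equation}
To see this, let $f(\nu)=\sum_nd_nP_\nu(n)$ with $|d_n|\le1$. Differentiation replaces $d_n$ by $d_{n+1}-d_n$, so $d_1=f(0)+f'(0)$ and $|f^{(k+1)}|\le2^{k+1}$. The $\nu_j$ are Chebyshev--Lobatto points, with barycentric weights $(-1)^j$, halved at both ends. Hence $\sum_ja_jf(\nu_j)=f(0)+\tilde f'(0)$, where $\tilde f$ is the interpolating polynomial. The interpolation remainder gives
\[
|f'(0)-\tilde f'(0)|\le\frac{2^{k+1}}{(k+1)!}\prod_{j\ge1}\nu_j\le\beta,
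\]
because the product equals $4k(\Lambda/4)^k$. Taking $d_n$ to be the sign of $A(n)-\mathbf 1_{n=1}$ proves Eq.~(\ref{eq:bias}).

A test uses $\nu_j$ with probability $p_j$, where $p_0\propto1$ and
\[
p_j\propto\frac1{j^2\kappa_j},\qquad \kappa_j=1+\min\bigl(\sqrt k,\,j^2/\sqrt k\bigr)
\]
for $j\ge1$. The normalizing sum lies between 1 and 3, so $p_{\min}\ge1/(6k^{5/2})$. With $\bar a_j=|a_j|+\mathbf 1_{j=0}$, define
\[
u=\sum_j\frac{\bar a_j^2}{p_j},\qquad \phi=\sum_jp_j\min(1,\nu_j^2).
\]
The first controls the variance of the estimate. The second bounds the probability that a test holds several photons. For $\Lambda=k/4$ we have $j^2/4k\le\nu_j\le j^2/k$. Thus $|a_j|\le8k/j^2$ and $k\min(1,\nu_j^2)\le\kappa_j^2$ for $j\ge1$, while $\bar a_0=O(k)$. Splitting the sum at $j=\sqrt k$ gives $\sum_{j\ge1}\kappa_j/j^2\le\pi^2/6+1+2<5$. Therefore
\begin{equation}
u=O(k^2),\qquad \phi\le5/k,\qquad \beta\le8e^{-k},
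\label{eq:design}
\end{equation}
where the last bound uses $k!\ge(k/e)^k$.

Now let $q$ be the test probability and $m=Nq$. Put $\delta=(\epsilon/8)^2$, $L_\delta=\ln(1/\delta)$, $\zeta=2\sqrt{mL_\delta}$ and $M=\lceil m+\zeta\rceil$. Our final choices will satisfy
\begin{equation}
q\to0,\quad k\le\lceil\ln N\rceil,\quad m\ge L_\delta\ln^3N,\quad \phi\le\tfrac12 .
\label{eq:regime}
\end{equation}
Define scores $s(0)=1+\log(1-e_1)$ and $s(1)=1+\log e_1$, and set $\bar s=\max(1,|s(1)|)$, $v=2\bar s^2u/q$ and
\begin{equation}
\begin{gathered}
\Delta=N\bar s\beta+2\sqrt{NvL_\delta},\\
T_0=N(1-q)H_\mu-\Delta,\qquad G_0=T_0-\Delta,\\
G_1=[m(1-\phi)-\zeta]\log(1/\gamma q),
\end{gathered}
\end{equation}
where $\gamma=2/\min\{P_\mu(0),P_\mu(1)\}$. A session has four steps.

(i) Alice and Bob turn $\ell_0=\lceil M\log(e/q)+\log(1/\delta)\rceil$ shared secret bits into a string $S\in\{0,1\}^N$, whose entries are independently 1 with probability $q$, up to a small error. If $S_i=0$, both use basis $Z$ and the intensity is $\mu$. This is a key round. If $S_i=1$, both use basis $X$ and Alice privately draws the intensity $\nu_j$ with probability $p_j$.

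(ii) Bob announces which rounds clicked. He sends his test results in order, filled up to $M$ bits, under a one-time pad. Let $y_i=1$ for an error and $y_i=0$ otherwise. Alice computes $T=\sum_it_i$, where
\begin{equation}
t_i=\frac{1-q}{qp_j}\bigl[P_\mu(1)\,a_j\,s(y_i)+P_\mu(0)\,\mathbf 1_{j=0}\bigr]
\end{equation}
for a test of intensity $\nu_j$ that clicked, and $t_i=0$ in all other rounds.

(iii) Alice sends a syndrome and an independent $\lceil\log(1/\delta)\rceil$-bit tag of the raw key $z$, $\lambda$ bits in all, under a one-time pad. Both are random linear hashes. The raw key is filled with zeros to $N$ bits, so the hash functions reveal nothing about $S$. The parties accept if $T\ge T_0$ and Bob's corrected string matches the tag.

(iv) They apply independent two-universal hashes to $z$ and to $S$, obtaining $\ell=\lfloor G_0-1-\log(1/\delta)\rfloor$ and $\ell_1=\lfloor G_1-1-\log(1/\delta)\rfloor$ bits. Both strings are output.

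The net key is $\ell+\ell_1-\ell_0-M-\lambda$. The seed in step (i) is long enough for the following reason. By the Chernoff bound more than $M$ tests occur with probability at most $\delta$, and at most $(e/q)^M$ strings have $M$ or fewer ones. Round their probabilities down to multiples of $2^{-\ell_0}$ and give the remainder to the zero string. This law is within $2\delta$ of the independent one in total variation. We may therefore analyze an exactly independent $S$, aborting if there are more than $M$ tests, at a cost of $4\delta$ in secrecy.

The security proof uses three standard facts about subnormalized states and the min-entropy $H^\alpha_{\min}$ smoothed in purified distance.\cite{tl17,tomamichel16} First, projecting out a component of weight $\delta$ moves a state by at most $\sqrt{2\delta}$. Second, revealing a classical bit lowers $H^\alpha_{\min}$ by at most one. Third, two-universal hashing to $\ell$ bits leaves a key within $2\alpha+\frac12 2^{(\ell-H^\alpha_{\min})/2}$ of an ideal one. (A state of trace below $\alpha^2$ meets this last bound trivially.)

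Consider first the recycled string. Let $n_i$ be the photon number and
\[
V_i=(n_i,\;S_i\mathbf 1_{n_i\ge2}).
\]
Averaged over Alice's bit, a vacuum or single-photon pulse is the same in both bases. The pulses therefore depend on $S$ only through $V=(V_1,\dots,V_N)$. Bob's basis does not affect the clicks, and the encrypted messages are uniform strings of fixed length. Apart from the decision to accept, Eve's whole view $\mathcal E$ can thus be generated from $V$. When $n_i\le1$, Bayes' rule gives $\Pr(S_i=1|V_i)\le q/[(1-q)P_\mu(n_i)]\le\gamma q$. By the Chernoff bound, at least $m(1-\phi)-\zeta$ tests have $n_i\le1$, except with probability $\delta$. In that case $\Pr(S|V)\le2^{-G_1}$, since the rounds are independent. Hence
\begin{equation}
H_{\min}^{\sqrt{2\delta}}(S|\mathcal E)\ge G_1 .
\label{eq:recycle}
\end{equation}

For the raw key we use complementarity.\cite{koashi09,bouman10} When $n_i\ge1$, let Alice entangle a qubit with the pulse, so that measuring it in the basis of the round yields her bit. For $n_i=1$ this is the same Bell state in both bases. When $n_i=0$, let her qubit be an $X$ eigenstate with a random recorded sign. The joint state of qubit and pulse then depends on the settings only through $V_i$. We may also let Bob measure $X$ in every round, since this does not change the joint state of $z$, the test data and Eve.

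Suppose for the moment that Alice too measures $X$ in every round, so that every click has an error bit $y_i$. In a key round that clicks, put $g_i=1$, $s(y_i)$ or $0$ according as $n_i=0$, $1$ or more. Put $g_i=0$ in all other rounds, and let $G=\sum_ig_i$. Given $V$, the settings of different rounds are independent of one another and of all clicks and error bits, whatever the attack. For a round that clicks with $n$ photons and error bit $y$, Bayes' rule gives
\[
\mathbb E[t_i-g_i|V_i,y]=\frac{(1-q)P_\mu(1)s(y)}{\Pr(V_i)}\,[A(n)-\mathbf 1_{n=1}].
\]
The exception is a multiphoton key round, where $t_i=g_i=0$, as in a round without a click. Maximize over the three outcomes of the round and then average over $V_i$. By Eq.~(\ref{eq:bias}) the conditional mean contributes at most $\bar s\beta$. The conditional second moment contributes at most $\bar s^2(u/q+1)\le v$, because $|t_i|\le\bar s\bar a_j/qp_j$, $|g_i|\le\bar s$ and $t_ig_i=0$.

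Take $\xi=\sqrt{L_\delta/Nv}$. Since $\bar a_j/p_j\le\sqrt{u/p_{\min}}$, Eq.~(\ref{eq:regime}) gives $\xi|t_i-g_i|\le\sqrt{L_\delta/(2mp_{\min})}\le1$. We condition on $V$ and the outcomes, apply $e^x\le1+x+x^2$ in each round, maximize each factor over its outcome, and average over the independent $V_i$. This yields $\mathbb E\,e^{\xi(T-G)}\le(1+\xi\bar s\beta+\xi^2v)^N$. By Markov's inequality,
\begin{equation}
\Pr(T\ge T_0,\ G<G_0)\le\Pr(T-G\ge\Delta)\le\delta .
\label{eq:tail}
\end{equation}

Now leave unmeasured Alice's $n'$ qubits from the key rounds that clicked. Give Eve all other classical data $\omega$, including $S$, and a purification. For each $\omega$ the unnormalized state is $\sum_x|x\rangle|\psi_{\omega x}\rangle$ in the $X$ basis, and the vacuum entries of $x$ are fixed by $\omega$. Since $2^{s(0)}+2^{s(1)}=2$, the sum of $2^G$ over the possible $x$ is $2^{n'}$. So at most $2^{n'-G_0}$ strings have $G\ge G_0$. On the branch $T\ge T_0$ we project out the others, whose total weight is at most $\delta$ by Eq.~(\ref{eq:tail}). When Alice obtains $z$ in the $Z$ basis, Eve holds $|\psi_\omega^z\rangle=2^{-n'/2}\sum_x(-1)^{x\cdot z}|\psi_{\omega x}\rangle$, summed over the remaining $x$. The Cauchy--Schwarz inequality gives
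\[
|\psi_\omega^z\rangle\langle\psi_\omega^z|\le2^{-G_0}\sum_x|\psi_{\omega x}\rangle\langle\psi_{\omega x}| .
\]
The operators $\sum_x|\psi_{\omega x}\rangle\langle\psi_{\omega x}|$ have total trace at most one. On this branch, therefore,
\begin{equation}
H_{\min}^{\sqrt{2\delta}}(z|\mathcal ES)\ge G_0 .
\label{eq:raw}
\end{equation}

The decision to accept costs one bit in each of Eqs.~(\ref{eq:recycle}) and (\ref{eq:raw}). Each output is then within $3.4\sqrt\delta$ of ideal. The hash of $z$ is secret even given $S$, so we can replace it by an ideal key first and the hash of $S$ second. A wrong string passes the tag with probability at most $\delta$. The total is $6.8\sqrt\delta+5\delta\le\epsilon$, which proves security.

On the honest link, $(1-e_1)s(0)+e_1s(1)=1-h(e_1)$ and Eq.~(\ref{eq:bias}) place the mean of $T$ within $N\bar s\beta$ of $N(1-q)H_\mu$. The same exponential bound, now for independent $t_i$, gives $\Pr(T<T_0)\le\delta$. By Hoeffding's inequality, except with probability $2\delta$, the raw key has at most $n_+=NQ_\mu+\sqrt{NL_\delta}$ bits and $w_+=NQ_\mu E_\mu+\sqrt{NL_\delta}$ errors. A syndrome of $\lceil n_+h(w_+/n_+)+\log(1/\delta)\rceil$ bits identifies such an error pattern except with probability $\delta$. The abort probability is thus below $\epsilon$, and $\lambda=NQ_\mu h(E_\mu)+O(\sqrt{NL})$.

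Recycling cancels the leading part of the seed cost. Indeed $\zeta\ln N=O(m)$ by Eq.~(\ref{eq:regime}), so $\ell_0-\ell_1=O(m+m\phi\ln N)$. Collecting terms,
\begin{equation}
\mathrm{loss}=O\bigl(m+m\phi\ln N+N\beta+N\sqrt{uL/m}\bigr).
\label{eq:loss}
\end{equation}
Choose $k=\lceil\ln N\rceil$, $\Lambda=k/4$ and $m=(Nk)^{2/3}L^{1/3}$. By Eq.~(\ref{eq:design}) every term is $O(m)$, which is Eq.~(\ref{eq:main}). For fixed $k$, choose $\Lambda=(L/N)^{1/(3k+2)}$ and $q=\Lambda^k$. Then $u=O(\Lambda^{-2})$, $\beta=O(\Lambda^k)$ and $\phi\le\Lambda^2$, and every term is $O(N\Lambda^k)$. Both choices satisfy Eq.~(\ref{eq:regime}), because $L\le\sqrt N$ implies $m/L\ge N^{1/3}$. This proves (a).

We turn to the converse. For a schedule $\sigma$, now with $\nu_i$ the intensity of round $i$, let $H(\sigma)$ and $B(\sigma)$ be the sums of $H_{\nu_i}$ and $Q_{\nu_i}h(E_{\nu_i})$ over its key rounds. Its deficit is
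\begin{equation}
D(\sigma)=NR-H(\sigma)+B(\sigma)\ge\sum_{i=1}^N[R-r_+(\nu_i)]\ge0,
\label{eq:deficit}
\end{equation}
where $r_+=\max(r,0)$. Call $\sigma$ good if the protocol succeeds on the honest link with probability at least $1/4$ given $\sigma$. Good schedules have total probability at least $1/3$. Given Bob's data, minus the log-probability of the raw key is a sum of independent bounded terms with total mean $B(\sigma)$. There are only $2^\lambda$ messages, so raw keys of conditional probability below $2^{-\lambda-3}$ contribute at most $1/8$ to the success probability. Chebyshev's inequality then gives, for good $\sigma$,
\begin{equation}
\lambda\ge B(\sigma)-O(\sqrt N).
\label{eq:ec}
\end{equation}

Let Bob's receiver be ideal, and let Eve use a photon number splitting attack\cite{blms00} with error rates $e_n^Z,e_n^X$. She measures $n$ and blocks the pulse with probability $1-Y_n$. Otherwise she forwards one photon, which is maximally mixed if $n=0$. If $n\ge2$ she keeps a spare photon and later reads the bit. For $n\ge1$ she applies $X^bZ^w$ to the forwarded photon, controlled by two qubits. These are prepared in pure states with real amplitudes, so that $b$ and $w$ are independently 1 with probabilities $e_n^Z$ and $e_n^X$. The choice $e_n^Z=e_n^X=e_n$ reproduces the honest statistics exactly. A single-photon key bit $z_i$ in basis $Z$ leaves her $w$ qubit in the state
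\[
\sqrt{1-f_i}\,|0\rangle+(-1)^{z_i}\sqrt{f_i}\,|1\rangle,\qquad f_i=e_1^X .
\]
In basis $X$ the same holds for her $b$ qubit, with $f_i=e_1^Z$, after a controlled-$Z$ gate between the two. We will always have $e_1\le f_i\le1/2$. Let $H'(\sigma)$ be $H(\sigma)$ with $h(f_i)$ in place of $h(e_1)$, and put $\Gamma(\sigma)=H(\sigma)-H'(\sigma)$.

Eve can now distinguish any key much longer than $H'(\sigma)$ from an ideal one. Given her classical record, she lacks only the $N_0$ vacuum bits and $N_1$ single-photon bits of $z$. Her $N_1$ qubits are in a pure state $|\varphi_z\rangle$. Its squared amplitudes $p(w)$ do not depend on $z$, and its average over $z$ is diagonal with eigenvalues $p(w)$. Let $\Pi$ project onto the strings $w$ with
\[
N_0+N_1+\log p(w)\le H'':=H'(\sigma)+\sqrt{NL}\,\log(1/e_d).
\]
Over the random record and $w$, the left side is a sum of $N$ independent terms with total mean $H'(\sigma)$. Each lies in an interval of length $\log(1/e_d)$. By Hoeffding's inequality, $\Pi$ fails with probability at most $\epsilon^2$.

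Given a key value $K$, test whether Eve's qubits lie in the span of the vectors $\Pi|\varphi_z\rangle$ for which $z$ yields $K$. The real state accepts and passes with probability at least $P_{\rm acc}(\sigma)-\epsilon^2$, where $P_{\rm acc}$ is the acceptance probability under attack. The spans have total dimension at most $2^{N_0+N_1}$, and restricting to acceptance only decreases Eve's state. So the ideal state passes with probability at most $2^{H''-\ell}$. If $\ell\ge H''+2\log(1/\epsilon)$, the secrecy distance given $\sigma$ is therefore at least $P_{\rm acc}(\sigma)-2\epsilon^2$.

It remains to keep $P_{\rm acc}$ large. Let $\chi(\sigma)$ be the sum over rounds of the $\chi^2$ divergence of the honest data from the attacked data. For good $\sigma$, Cauchy--Schwarz gives $P_{\rm acc}(\sigma)\ge e^{-\chi(\sigma)}/16$. Suppose that one attack has $\chi(\sigma)\le L/2$ on a set of good schedules of probability at least $1/12$. Since $(\sqrt\epsilon/16-2\epsilon^2)/12>\epsilon$, secrecy forces $\ell<H''+2\log(1/\epsilon)$ for some $\sigma$ in that set. With Eq.~(\ref{eq:ec}), this $\sigma$ satisfies
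\begin{equation}
\mathrm{loss}\ge D(\sigma)+\Gamma(\sigma)-O(\sqrt{NL}).
\label{eq:conv}
\end{equation}

Fix a target $D_0$ with $\sqrt{NL}\ll D_0\ll N$. If good schedules with $D(\sigma)>D_0$ have probability at least $1/12$, the attack with honest statistics gives a loss of at least $D_0/2$. We may thus assume that good schedules with $D(\sigma)\le D_0$ have probability at least $1/4$. Concavity of $h$ gives $Q_\nu h(E_\nu)\ge e^{-\nu}Y_0$, and so $r(\nu)\le Y_1\nu e^{-\nu}$. These schedules therefore obey
\begin{equation}
Y_1\sum_{\rm key\ rounds}\nu_ie^{-\nu_i}\ge NR-D_0\ge NR/2 .
\label{eq:singles}
\end{equation}
Also, the honest probabilities of a wrong and of a correct click are each at least $Y_0/2$. Shifting probability $x$ between them, with $|x|\le Y_0/4$, adds at most $8x^2/Y_0$ to $\chi$.

For (b), Eve hides a change in $e_1$ behind changes in the multiphoton error rates. The function $r$ is analytic for $\nu>0$, vanishes at zero, and tends to a negative limit. Hence $R-r$ has finitely many zeros, each of even order. List them as $\mu_1,\dots,\mu_J$, each repeated half as often as its order, and put
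\[
W(\nu)=\prod_{l=1}^J\bigl(e^{-\nu/J}-e^{-\mu_l/J}\bigr).
\]
Then $W(0)>0$ and $|W|\le1$. Moreover $W^2\le C_1(R-r_+)$ on $[0,\infty)$ for some constant $C_1$, since $R-r_+$ is bounded below away from its zeros. Now take $k=\lfloor(\ln N)/20\rfloor$ and, with $\mathcal T_k$ the Chebyshev polynomial,
\begin{equation}
F(\nu)=\tfrac12W(\nu)\bigl[1-\mathcal T_k(2e^{-\nu/k}-1)\bigr].
\end{equation}
We have $|F|\le|W|$, $F(0)=0$ and $F'(0)=kW(0)$. The function $F$ is a combination of exponentials $e^{-\alpha\nu}$ with $0\le\alpha\le2$. The absolute coefficients sum to at most $2^J6^k$, because those of $\mathcal T_k(2x-1)$ sum to $\mathcal T_k(3)\le6^k$. Since $e^{-\alpha\nu}=\sum_n(1-\alpha)^nP_\nu(n)$, it follows that
\[
\begin{gathered}
F(\nu)=\sum_nd_nP_\nu(n),\qquad |d_n|\le2^J6^k,\\
d_0=0,\qquad d_1=kW(0).
\end{gathered}
\]

Set $D_0=(Nk)^{2/3}L^{1/3}$ and $\theta^2=Y_0L/(16C_1D_0)$. Eve uses $e_n^Z=e_n^X=e_n+\theta d_n/Y_n$. These are valid error rates for large $N$, because $\theta=O(N^{-1/6})$ and $6^k\le N^{0.09}$. The attack shifts the probability of a wrong click at intensity $\nu$ by exactly $\theta F(\nu)$. By Eq.~(\ref{eq:deficit}), $\chi(\sigma)\le8\theta^2C_1D(\sigma)/Y_0\le L/2$ whenever $D(\sigma)\le D_0$. Yet $e_1<1/2$ has risen by an amount of order $\theta k$. By Eq.~(\ref{eq:singles}), $\Gamma(\sigma)$ is at least of order $N\theta k$, which is of order $D_0$. Equation~(\ref{eq:conv}) proves (b).

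For (c), set $D_0=N^{3/4}L^{1/4}$. Every round with unequal bases adds $R$ to $D(\sigma)$. As $D(\sigma)\le D_0$ with probability at least $1/4$, Chebyshev's inequality bounds the probability of unequal bases by $p=2D_0/RN$. Independence gives $\Pr(XX)\Pr(ZZ)=\Pr(XZ)\Pr(ZX)\le p^2/4$. The likelier matched pair has probability at least $1/4$, so the other, say $XX$, has probability at most $p^2$. By Markov's inequality there are at most $24\sqrt{NL}/R^2$ such rounds, except with probability $1/6$. This leaves good schedules of probability at least $1/12$. Eve raises only $e_1^X$, by a small constant times $(L/N)^{1/4}$. The change is visible only in $XX$ rounds, so $\chi(\sigma)\le L/2$. Removing these $o(N)$ rounds from Eq.~(\ref{eq:singles}) shows that $\Gamma(\sigma)$ is at least of order $D_0$. Equation~(\ref{eq:conv}) proves (c).

We add some remarks on continuous operation and on the scope of the result. Each session refills the seed and pads of the next from its own output, with a reserve kept against aborts. By composability, a run of $n_s$ sessions has total failure probability $\epsilon$ if each uses $\epsilon/n_s$, which changes only $L$. The proof allows clicks to be announced as they occur. Channel stabilization driven by count rates, such as the polarization control of Ref.~\onlinecite{dixon10}, is therefore covered. Feedback from the error rate would need separate public calibration pulses, because the test results are secret. We have assumed exact intensities and reconciliation at the Shannon limit. Post-processing that changes $R$ itself, such as advantage distillation, lies outside the converse. The improvement is a theoretical one, in the scaling with $N$. Our constants are not optimized, and we claim no higher rate for the 20-minute sessions of Ref.~\onlinecite{dixon10}.

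In conclusion, a secret and recycled test schedule brings the key extraction efficiency of decoy state BB84 to $1-O(N^{-1/3}(\ln N)^{2/3})$ at fixed $\epsilon$, against coherent attacks. Independent basis choices always fall short by at least order $N^{-1/4}$. The new order is optimal among scheduled protocols, including its logarithm and its dependence on $\epsilon$, and is reached without a quantum memory.

\end{document}
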